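\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Self-separated Localizations in an $\infty$-topos: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 55P60; Secondary 18E35}

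\begin{abstract}
A reflective subfibration on an $\infty$-topos is \emph{self-separated} if a map is local as soon as its diagonal is. Vergura showed that these are exactly the modalities associated to quasi-cotopological localizations. We give a short proof that uses nothing from the theory of separated reflections. For a self-separated subfibration, the base and the total object of a univalent local map are both local. Hence every local map is a pullback of a map between local objects, and the theorem follows by orthogonality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This note gives a new proof of the concluding theorem of Vergura's paper \cite{Ver19a} on localization in an $\infty$-topos $\E$.

A space is $(n+1)$-truncated when its path spaces are $n$-truncated. The same step can be taken for any localization $L_\bullet$ that acts compatibly on all slices of $\E$: one passes from the $L$-local maps to the \emph{$L$-separated} maps, whose diagonals are $L$-local. Vergura's theorem identifies the fixed points of this operation. They are the left exact localizations that invert only $\infty$-connected maps.

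The substantial part is that a fixed point is left exact. Earlier treatments get there by studying the reflection $L'$ onto separated objects, computing the diagonal of $L'X$, and deducing that $L'$ nearly preserves pullbacks. We avoid that computation. Paths in an object classifier are equivalences, and paths in its total object are pointed equivalences. These form subobjects of mapping objects, which is enough to make the classifier and its total object local. The remaining steps are formal.

\subsection{Content and Structure}
Section~\ref{sec:refl} recalls the definitions and proves the elementary closure properties of local maps.

Section~\ref{sec:univ} contains the key step. If $L_\bullet$ is self-separated, then every local map is a pullback of a map between local objects, and is therefore right orthogonal to all $L$-equivalences (Corollary~\ref{cor:orth}).

In Section~\ref{sec:main} we deduce the theorem in the full form of \cite[Thm.~7.13]{Ver19a}. In particular, no accessibility is assumed.

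\begin{mainthm}
For a reflective subfibration $L_\bullet$ on an $\infty$-topos $\E$, the two conditions below are equivalent.
\begin{enumerate}
\item $L_\bullet$ is self-separated.
\item $L_\bullet$ is the modality associated to a quasi-cotopological localization of $\E$.
\end{enumerate}
When they hold, every hypercomplete map is $L$-local.
\end{mainthm}

The introduction of \cite{Ver19a} displays one other theorem, the correspondence between modalities and stable factorization systems. Our proof does not use it. For completeness, Appendix~\ref{sec:app} gives a condensed form of the standard argument.

\subsection{Relation to other work}
The proof of $(1)\Rightarrow(2)$ in \cite{Ver19a} draws on the companion paper \cite{Ver19b} at three points. Closure of local maps under composition comes from \cite[Lemma~3.1]{Ver19b}. Left exactness comes from \cite[Prop.~7.5]{Ver19a}, which rests on the description of $L'$-reflection maps in \cite[Lemma~3.4, Thm.~3.10]{Ver19b}. The identification of the local maps comes from \cite[Prop.~3.6]{Ver19b}. Here Corollary~\ref{cor:orth} replaces all three.

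The closest later work we know is that of Christensen and Rijke, who prove a version of the theorem in homotopy type theory, with further equivalent conditions \cite[Thm.~A(6)]{CR22}. In their framework $L'$ is tied to $L$ by the fact that $L'$-equivalences are $L$-connected. They quote this from Christensen, Opie, Rijke and Scoccola \cite[Prop.~2.30]{CORS20}, and for $L=L'$ it amounts to the orthogonality in Corollary~\ref{cor:orth}. In \cite{CORS20} it comes after four other steps: extending local families along $X\to L'X$ (Lemma~2.19), a dependent elimination principle (Prop.~2.22), computing the identity types of $L'X$ (Prop.~2.26), and comparing pullbacks (Prop.~2.28). Our route to it omits these four steps.

Several ideas below are borrowed. The separatedness of the universe of local types, and the passage to the image of a classifying map, are from \cite[Prop.~2.18, Lemma~2.19]{CORS20}. In type theory, our Proposition~\ref{prop:univ} could also be obtained by combining the first of these with \cite[Lemma~2.21]{CORS20}. The link between left exactness and locality of the universe is due to Rijke, Shulman and Spitters \cite[\S 3]{RSS20}. The formal orthogonality arguments have counterparts in \cite[Prop.~1.1, Prop.~1.2, Thm.~A(5)]{CR22}, and the factorization \eqref{eq:gap} goes back to \cite{CHK85}. For the easier implication $(2)\Rightarrow(1)$ we keep the strategy of \cite[Prop.~7.12]{Ver19a}.

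Our contribution is the shortcut. Using the total object of the classifier together with its base gives orthogonality at once. A single argument with subobjects shows that both are local, so we need neither a presentation of the object of equivalences as a limit nor a preliminary lemma on composites. That $L_\bullet$ is a modality comes out at the end.

\subsection*{Notation and Conventions}
We write $\E(X,Y)$ for mapping spaces, $\Delta p\colon X\to X\times_YX$ for the diagonal of $p\colon X\to Y$, and $\Delta X$ for that of $X\to1$. For $f\colon A\to B$, the orthogonality relation $f\perp p$ means that
\[
\E(B,X)\longrightarrow \E(A,X)\times_{\E(A,Y)}\E(B,Y)
\]
is an equivalence. Subcategories are full and closed under equivalences. A reflective subcategory is closed under limits and retracts. The maps inverted by its reflector are those inverted by mapping into each of its objects, and these maps in turn detect its objects in the same way.

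We use the following standard facts about an $\infty$-topos $\E$.
\begin{itemize}
\item[(a)] Each pullback functor $f^*$ has a right adjoint $\Pi_f$, since $\E$ is presentable with universal colimits. So $\E_{/X}$ has internal homs $q^p=\Pi_p\,p^*q$, and $\E_{/X}(t,q^p)\simeq\E_{/T}(t^*p,t^*q)$ for $t\colon T\to X$.
\item[(b)] The $(-2)$-truncated maps are the equivalences, and $p$ is $(n+1)$-truncated exactly when $\Delta p$ is $n$-truncated \cite[Lemma~5.5.6.15]{Lur09}. A map is \emph{$n$-connected} if it is left orthogonal to all $n$-truncated maps, and \emph{$\infty$-connected} if this holds for every $n$. In a slice, these properties can be checked on the underlying map of $\E$. For $n=-1$ we get the effective epimorphisms and the monomorphisms, which form a factorization system \cite[Ex.~5.2.8.16]{Lur09}. Pullback along an effective epimorphism reflects equivalences \cite[Lemma~6.2.3.16]{Lur09}.
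\item[(c)] Call $u\colon W\to V$ \emph{univalent} if, for every $T$, the functor $a\mapsto a^*u$ from $\E(T,V)$ to the maximal $\infty$-groupoid in $\E_{/T}$ is fully faithful. Every map is a pullback of a univalent map, namely of the classifier of relatively $\kappa$-compact maps for a suitably large $\kappa$ (\cite[Thm.~6.1.6.8]{Lur09}; see also \cite[\S 3]{GK17}).
\end{itemize}

\section{Reflective subfibrations}\label{sec:refl}
We fix terminology, following \cite[\S A.2]{RSS20} and \cite{Ver19a}, and prove the three well-known closure properties that we need.

\begin{definition}
A \emph{reflective subfibration} $L_\bullet$ on $\E$ consists of a reflective subcategory $\D_X\subseteq\E_{/X}$, with localization functor $L_X$, for each $X\in\E$. For every $f\colon X\to Y$, we require that $f^*$ sends $\D_Y$ into $\D_X$ and that the resulting map $L_Xf^*\to f^*L_Y$ is an equivalence. Thus $f^*$ preserves reflection maps.

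A map with codomain $X$ is \emph{$L$-local} if it lies in $\D_X$, and \emph{$L$-separated} if its diagonal is $L$-local. We call $L_\bullet$ a \emph{modality} if $L$-local maps are closed under composition, and \emph{self-separated} if all $L$-separated maps are $L$-local.
\end{definition}

\begin{notation}
We fix a reflective subfibration $L_\bullet$ and usually shorten ``$L$-local'' to ``local''. We put $L=L_1$ and write $\eta_X\colon X\to LX$ for its reflection maps. A \emph{local object} of $\E$ is an object of $\D_1$, and an \emph{$L$-equivalence} is a map of $\E$ inverted by $L$.
\end{notation}

\begin{lemma}\label{lem:basic}
Local maps have the following properties.
\begin{itemize}
\item[(i)] If $q\in\D_X$ and $p\in\E_{/X}$, then $q^p\in\D_X$.
\item[(ii)] If $e$ is an effective epimorphism and $e^*q$ is local, then $q$ is local.
\item[(iii)] Every morphism of $\D_X$ is a local map. In particular, the diagonal of a local map is local.
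\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $p\colon A\to X$. The functor $p^*$ sends maps inverted by $L_X$ to maps inverted by $L_A$. By adjunction $\Pi_p$ sends $\D_A$ into $\D_X$, so $\Pi_p\,p^*q\in\D_X$.

(ii) The functor $e^*$ sends the reflection map of $q$ to that of $e^*q$, which is an equivalence, and $e^*$ reflects equivalences.

(iii) Let $g\colon A\to B$ be a morphism of $\D_X$. As an object of $\E_{/B}$, it is the pullback of
\[
A\times_XB\xrightarrow{\ g\times\id\ }B\times_XB\xleftarrow{\ \Delta\ }B,
\]
where the two products lie over $B$ by their second projections. These projections are pullbacks of local maps, and $\id_B$ is terminal. So all three objects lie in $\D_B$, and hence so does $g$. The last claim follows because $\D_X$ is closed under products.
\end{proof}

\section{Univalence for $L$-local maps}\label{sec:univ}
Throughout this section $L_\bullet$ is self-separated. We show that a univalent local map has local domain and codomain, and then pass to arbitrary local maps by pullback.

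\begin{lemma}\label{lem:sub}
Each $\D_X$ is closed under subobjects in $\E_{/X}$.
\end{lemma}
\begin{proof}
If $m\colon p\to q$ is a monomorphism in $\E_{/X}$, then $\Delta p$ is the pullback of $\Delta q$ along $m\times_Xm$. If $q$ is local, so is $\Delta q$, by Lemma~\ref{lem:basic}(iii). Thus $p$ is separated, and hence local.
\end{proof}

\begin{proposition}\label{prop:univ}
If $u\colon W\to V$ is univalent and local, then $V$ and $W$ are local objects.
\end{proposition}
\begin{proof}
Since $L_\bullet$ is self-separated, it suffices to show that $\Delta V$ and $\Delta W$ are local. By Lemma~\ref{lem:sub}, it is enough to embed them in objects of $\D_{V\times V}$ and $\D_{W\times W}$ respectively.

\emph{The base.} Let $u_1,u_2\in\D_{V\times V}$ be the pullbacks of $u$ along the two projections. Then $u_2^{u_1}$ is local, by Lemma~\ref{lem:basic}(i). Both $u_i$ restrict to $u$ on the diagonal, so $\id_u$ defines a map $\Delta V\to u_2^{u_1}$ over $V\times V$. On maps out of an object $(a,b)\colon T\to V\times V$, it induces the transport map
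\[
\tau\colon\Path(a,b)\longrightarrow\E_{/T}(a^*u,b^*u),
\]
where $\Path(a,b)$ is the space of paths from $a$ to $b$ in $\E(T,V)$. Univalence says that $\tau$ is the inclusion of those components which consist of equivalences. Hence $\Delta V\to u_2^{u_1}$ is a monomorphism.

\emph{The total object.} We repeat the argument with pointed maps. For $i=1,2$, let $w_i\in\D_{W\times W}$ be the pullback of $u$ along $u\circ\pr_i$, and let $s_i$ be its section given by $\pr_i$. Let $h\in\E_{/W\times W}$ be the object of pointed maps $(w_1,s_1)\to(w_2,s_2)$. That is, $h$ is the fiber over $s_2$ of the map $w_2^{w_1}\to w_2$ that evaluates at $s_1$. As a limit of objects of $\D_{W\times W}$, it is local. The two pointed objects agree on the diagonal, so the identity defines a map $\Delta W\to h$.

Take $(x,y)\colon T\to W\times W$, and put $a=ux$ and $b=uy$. The fiber of $\E(T,W)\to\E(T,V)$ over $b$ is the space $\Gamma(b^*u)$ of sections of $b^*u$, and likewise for $a$. A path from $x$ to $y$ therefore consists of a path $\omega$ from $a$ to $b$ and a path from $\tau(\omega)\circ x$ to $y$ in $\Gamma(b^*u)$. So $\Delta W\to h$ induces the left vertical map in a diagram
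\[
\begin{tikzcd}
\Path(x,y)\ar[r]\ar[d] & \Path(a,b)\ar[r]\ar[d,"\tau"] & \Gamma(b^*u)\ar[d,equal]\\
\E_{/W\times W}((x,y),h)\ar[r] & \E_{/T}(a^*u,b^*u)\ar[r,"-\circ x"] & \Gamma(b^*u)
\end{tikzcd}
\]
whose rows are fiber sequences over $y$. The left square is thus a pullback, and its left side is a monomorphism because $\tau$ is one. Hence $\Delta W\to h$ is a monomorphism.
\end{proof}

\begin{corollary}\label{cor:orth}
Every local map $p$ is a pullback of a map between local objects. Consequently, $f\perp p$ for every $L$-equivalence $f$.
\end{corollary}
\begin{proof}
Write $p\simeq c^*u$ with $u\colon W\to V$ univalent. The restriction of $u$ to a subobject $V'$ of $V$ is still univalent, since $\E(T,V')\to\E(T,V)$ is fully faithful. Replacing $V$ by the image of $c$, we may therefore assume that $c$ is an effective epimorphism. Then $u$ is local by Lemma~\ref{lem:basic}(ii), so $V$ and $W$ are local by Proposition~\ref{prop:univ}.

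If $f$ is an $L$-equivalence, then $\E(f,V)$ and $\E(f,W)$ are equivalences, so $f\perp u$. Right orthogonality to $f$ is stable under pullback, so $f\perp p$.
\end{proof}

\section{Self-separated reflective subfibrations}\label{sec:main}
We recall the remaining terms in the theorem from \cite[Prop.~4.11, \S 7.2]{Ver19a}, and then prove it.

\begin{notation}
For $p\colon X\to Y$, the naturality square of $\eta$ gives a factorization of $p$ as
\begin{equation}\label{eq:gap}
X\xrightarrow{\ \gamma_p\ }Y\times_{LY}LX\xrightarrow{\ \bar p\ }Y.
\end{equation}
The map $\bar p$ is a pullback of $Lp$, so it is local by Lemma~\ref{lem:basic}(iii). If $L$ is left exact, then $\gamma_p$ is an $L$-equivalence, because $L$ preserves the displayed pullback and inverts $\eta_X$ and $\eta_Y$.
\end{notation}

\begin{definition}\label{def:cotop}\leavevmode
\begin{enumerate}
\item A localization of $\E$ is \emph{quasi-cotopological} if it is left exact and inverts only $\infty$-connected maps.
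\item $L_\bullet$ is \emph{the modality associated to} a left exact localization if it is a modality, $L$ is that localization, and a map $p$ is local exactly when its naturality square is a pullback, that is, when $\gamma_p$ is an equivalence.
\item A map $p\colon X\to Y$ is \emph{hypercomplete} if $\E_{/Y}(-,p)$ inverts all $\infty$-connected maps of $\E_{/Y}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For a reflective subfibration $L_\bullet$ on an $\infty$-topos $\E$, the two conditions below are equivalent.
\begin{enumerate}
\item $L_\bullet$ is self-separated.
\item $L_\bullet$ is the modality associated to a quasi-cotopological localization of $\E$.
\end{enumerate}
When they hold, every hypercomplete map is $L$-local.
\end{theorem}
\begin{proof}
Assume (1). We obtain (2) from three applications of Corollary~\ref{cor:orth}.

\emph{$L$-equivalences are $\infty$-connected.} Equivalences are local, so by (1) and induction on $n$, all $n$-truncated maps are local. By the corollary, $L$-equivalences are left orthogonal to all of them.

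\emph{$L$ is left exact.} Let $f\colon A\to B$ be an $L$-equivalence. By the corollary, $\E_{/B}(\id_B,q)\to\E_{/B}(f,q)$ is an equivalence for all $q\in\D_B$. In other words, $f\to\id_B$ is a reflection map. The same then holds for $f'\to\id_{B'}$, where $f'\colon A'\to B'$ is any pullback of $f$. Mapping into the projection $Z\times B'\to B'$, for a local object $Z$, shows that $\E(B',Z)\to\E(A',Z)$ is an equivalence. So $L$-equivalences are stable under pullback.

Left exactness follows by the usual argument \cite[Prop.~6.2.1.1]{Lur09}, which we recall. We have $L1\simeq1$. For a cospan $X\to Z\leftarrow Y$, consider
\[
X\times_ZY\longrightarrow X\times_{LZ}Y\longrightarrow LX\times_{LZ}Y\longrightarrow LX\times_{LZ}LY.
\]
These maps are pullbacks of $\Delta\eta_Z$, $\eta_X$ and $\eta_Y$, and $\Delta\eta_Z$ is a section of a pullback of $\eta_Z$. So all three are $L$-equivalences. The last object is local, and is therefore $L(X\times_ZY)$.

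\emph{$L_\bullet$ is the associated modality.} Let $p\colon X\to Y$ be any map. Since $\gamma_p$ is an $L$-equivalence, the corollary shows that $\E_{/Y}(\bar p,q)\to\E_{/Y}(p,q)$ is an equivalence for all $q\in\D_Y$. As $\bar p$ is local, $\gamma_p$ is the reflection map of $p$. Hence $p$ is local exactly when its naturality square is a pullback. By pasting pullback squares, local maps are closed under composition. This proves (2).

\smallskip
Now assume (2), and let $p\colon X\to Y$ be separated. Write $\gamma\colon X\to P$ for $\gamma_p$. It is an $L$-equivalence, and so is $\Delta\gamma\colon X\to X\times_PX$, by left exactness. Over $X\times_YX$, the map $\Delta\gamma$ goes from $\Delta p$ to the pullback of $\Delta\bar p$ along $\gamma\times_Y\gamma$. Both of these are local, so $\Delta\gamma$ is local by Lemma~\ref{lem:basic}(iii). By (2), $\Delta\gamma$ is then a pullback of the equivalence $L(\Delta\gamma)$. Thus $\gamma$ is a monomorphism. It is also $\infty$-connected, hence an effective epimorphism, and so it is an equivalence. Therefore $p$ is local, which proves (1).

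\smallskip
Finally, assume (2) and let $p\colon X\to Y$ be hypercomplete. The map $\gamma_p\colon p\to\bar p$ is $\infty$-connected, so $\id_p$ extends along it. This makes $p$ a retract of $\bar p$ in $\E_{/Y}$, and hence $p\in\D_Y$.
\end{proof}

\appendix
\section{Modalities and stable factorization systems}\label{sec:app}
This appendix is independent of Sections~\ref{sec:univ} and~\ref{sec:main}. The result is \cite[Thm.~4.8, Cor.~4.9]{Ver19a}. The ideas are those of \cite[\S 1]{RSS20} and \cite[\S 4]{Ver19a}, and we claim no novelty for them.

A map $f\colon A\to B$ is \emph{$L$-connected} if $f\to\id_B$ is a reflection map. A factorization system is \emph{stable} if its left class is closed under pullback.

\begin{theorem}
For a modality $L_\bullet$, the $L$-connected maps and the $L$-local maps form a stable factorization system. Every stable factorization system arises in this way from a unique modality.
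\end{theorem}
\begin{proof}
Let $\Ll$ and $\Rr$ be the connected and the local maps of a modality. The class $\Ll$ is closed under pullback because reflection maps are. By definition, $f\colon A\to B$ lies in $\Ll$ exactly when $\E_{/B}(\id_B,q)\to\E_{/B}(f,q)$ is an equivalence for all $q\in\D_B$. Any lifting problem of $f$ against a local map can be pulled back to $B$, so this says that $\Ll={}^\perp\Rr$.

Let $\rho\colon A\to C$ be a reflection map over $B$, and let $q\colon M\to C$ be local. Then $M$ and $C$ are both local over $B$, so $\E_{/B}(\rho,M)$ and $\E_{/B}(\rho,C)$ are equivalences. Taking fibers of composition with $q$, over $\id_C$ and $\rho$, gives $\E_{/C}(\id_C,q)\simeq\E_{/C}(\rho,q)$. Hence $\rho\in\Ll$, and every map has an $(\Ll,\Rr)$-factorization. A map in $\Ll^\perp$ is then a retract of its own reflection in the slice, so $\Rr=\Ll^\perp$.

Conversely, let $(\Ll,\Rr)$ be a stable factorization system, and let $\D_X$ consist of the maps in $\Rr$ with codomain $X$. By orthogonality, a factorization $p=rl$ exhibits $l\colon p\to r$ as a reflection into $\D_X$. Both classes are closed under pullback and $\Rr$ is closed under composition, so this is a modality. The two constructions preserve $\Rr$, which determines either structure, so they are mutually inverse.
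\end{proof}

\end{document}
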